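\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dlog}{dlog}

\title{Realising the cup-product of Tate duality by symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the cup-product of Tate duality as a short tensor product of symbol algebras. The Galois module $M$ has odd exponent $n$, the field contains the $n$th roots of unity, and the Galois group acts through a cyclic group of order $q$ prime to $n$. If $M$ has prime order and $q\geq 3$ has at most two prime factors, then $\varphi(q)/2$ symbols suffice. The case $\varphi(q)=2$ is the cyclicity theorem of Rowen and Saltman. For a class of larger modules, we obtain a tensor product of symbol algebras of dimension exactly $|M|^2$. For these modules, neither the dimension nor the number of factors can be reduced.
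\end{abstract}

\section*{Introduction}
Let $M$ be a finite $G_K$-module killed by an integer $n$ which is invertible in the field $K$. We study the pairing
\[
\cup:H^1(G_K,M)\times H^1(G_K,M^{\vee})\longrightarrow H^2(G_K,\mu_n)\cong \Br(K)[n].
\]
For $M$ of prime order $p$, Newton \cite{Newton} gives structure constants for an algebra of dimension $p^2$ in the class $f\cup g$, and shows that it is cyclic when the action on $M^\vee$ is trivial. For arbitrary $M$, a smash product construction going back to Gamst and Hoechsmann \cite{GH} gives an algebra of dimension $|M|^2$. This dimension cannot be lowered in general, so what remains to be improved is the form of the algebra. We express $f\cup g$ in terms of symbol algebras over $K$ itself. Over a local field, this expresses the Tate pairing in terms of Hilbert symbols.

Suppose that $n$ is odd and $\mu_n\subset K$. Our main result, Theorem \ref{mainthm}, has the following consequences.
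\begin{enumerate}
\item Let $M$ have prime order $p$, and let $q$ be the order of the image of $G_K$ in $\Aut(M)$. If $q\geq3$ has at most two prime factors, then $f\cup g$ is a sum of $\varphi(q)/2$ symbols. For every $q$ and every $p\geq5$, it is a sum of at most $(p-1)/4$ symbols.
\item Let $M$ be the $n$-torsion of a torus $S$, split by an abelian extension whose degree is prime to $n$ and has at most two prime factors. Then $f\cup g$ is the class of a tensor product of $\dim S$ symbol algebras of degree $n$. This algebra has the optimal dimension $|M|^2$.
\end{enumerate}

The closest earlier work is that of Rowen and Saltman \cite{RS1,RS2}, who proved in the situation of (1) that one symbol suffices for $q=2,3,4,6$. Combined with a theorem of Rosset and Tate \cite{RT}, this gives $q/q_0$ symbols for any $q_0\in\{1,2,3,4,6\}$ dividing $q$. Our bound is never larger, and it is smaller whenever $q$ has a prime factor greater than $3$ and is not divisible by $6$. For $q=10$ it gives two symbols instead of five, and for $q=22$ five instead of eleven. Cup-products of modules of prime order over fields without roots of unity are studied by Vishne \cite{Vishne}. Belmans and Van den Bergh \cite{BV} have recently shown that all division algebras of degree $5$ are cyclic.

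We leave two questions open. We do not decide whether one symbol always suffices in (1); a negative answer would give a non-cyclic division algebra of prime degree. Also, when $q$ has three or more prime factors, the upper and lower bounds in Theorem \ref{mainthm} do not meet.

The proof writes a multiple of $f\cup g$ as the value of a symbol on a divisor of a plane curve, and then shortens the divisor using the reciprocity law. The curve and the divisor are the spectral data of a periodic difference operator, as in van Moerbeke and Mumford \cite{vMM} and Kenyon and Okounkov \cite{KO}. The idea that these data carry a symplectic form which is constant in logarithmic coordinates comes from the theory of cluster integrable systems \cite{GK}. The boundary condition on the curve is the one called tempered by Rodriguez Villegas \cite{RV}. We prove everything that we need about these curves.

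\section{Symbol algebras and Tate duality}
Unless stated otherwise, our notation is as follows.

\medskip
\begin{tabular}{ll}
$n$ & an odd positive integer\\
$K$ & a field with a chosen primitive $n$th root of unity\\
$(u,v)$ & the class of the symbol algebra of degree $n$ defined by $u,v\in K^*$\\
$\Delta$ & a cyclic group with generator $\gamma$, of order $q\geq3$ prime to $n$\\
$\rho$ & a continuous homomorphism $G_K\to\Delta$, not necessarily onto\\
$R$ & the ring $(\bbZ/n)[\Delta]/(\Phi_q(\gamma))$, with $\Phi_q$ the cyclotomic polynomial\\
$M^\vee$ & the dual $\Hom(M,\mu_n)$ of a module $M$.
\end{tabular}
\medskip

We identify $\mu_n$ with $\bbZ/n$. Every $R$-module is a $G_K$-module via $\rho$. The dual of an $R$-module is an $R$-module, with $\delta\phi=\phi\circ\delta^{-1}$ for $\delta\in\Delta$. A sum of $k$ symbols may include trivial ones. Note that any integer multiple of a sum of $k$ symbols is again a sum of $k$ symbols.

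\begin{definition}
Let $e(q)=4$ if $q$ is a power of $2$, and $e(q)=\ell$ if $q$ is a power of an odd prime $\ell$. Otherwise, let $e(q)$ be the product of the two smallest primes dividing $q$. Put
\[
s(q)=\frac{q}{e(q)}\cdot\frac{\varphi(e(q))}{2},
\]
and put $s(1)=s(2)=1$. Thus, $s(q)=\varphi(q)/2$ if $q\geq3$ has at most two prime factors.
\end{definition}

\begin{theorem}
\label{mainthm}
Let $M$ be a finite $R$-module such that $M\oplus M^\vee$ is generated over $R$ by $r$ elements.
\begin{enumerate}
\item For all $f\in H^1(G_K,M)$ and $g\in H^1(G_K,M^\vee)$, the class $f\cup g$ is represented by a tensor product of $r\,s(q)$ symbol algebras of degree $n$.
\item Suppose that $M\oplus M^\vee$ is free of rank $r$. Then, over some rational function field over $K$, there are classes $f,g$ such that $f\cup g$ has index $|M|=n^{r\varphi(q)/2}$.
\end{enumerate}
In particular, for $n>1$, if $M\oplus M^\vee$ is free of rank $r$ and $q$ has at most two prime factors, then the algebra in (1) has dimension $|M|^2$, and the number of factors is best possible.
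\end{theorem}

Modules as in (2) exist for all $q$ and $r$. For instance, let $n$ be a prime congruent to $1$ modulo $q$, choose one character from each pair of mutually inverse faithful characters of $\Delta$, and take $r$ copies of their sum.

\begin{corollary}
\label{primeorder}
Let $K$ be any field of characteristic different from the prime $p$ with $d=[K(\mu_p):K]\leq3$. Let $M$ have order $p$, and let $q$ be the order of the image of $G_{K(\mu_p)}$ in $\Aut(M)$. Then every $f\cup g$ is a sum of $d\,s(q)$ classes of cyclic algebras of degree $p$.
\end{corollary}

\begin{proof}
First let $d=1$. The case $q=1$ is clear, and $q=2$ is Remark \ref{sign} below. If $q\geq3$, then $M$ and $M^\vee$ are non-isomorphic simple $R$-modules, so Theorem \ref{mainthm} applies with $r=1$.

For $d=2,3$ we use a standard argument, cf.\ \cite{Vishne}. Since $d$ is prime to $p$, the class $f\cup g$ is a multiple of the corestriction of its restriction to $K(\mu_p)$. By the projection formula, it suffices to write each symbol $(u,v)$ over $K(\mu_p)$ as a sum of $d$ symbols with one entry in $K$. We may assume $u\notin K$. A linear relation among $1,u,v,uv$ gives $v=l_1(u)/l_2(u)$, where the $l_i$ are polynomials over $K$ of degree at most one, and $l_2=1$ if $d=2$. Each $l_i(u)$ has the form $c$, $cu$ or $c(1-bu)$ with $b,c\in K^*$. Now use $(u,-u)=0$ and $(u,1-bu)=-(b,1-bu)$, and collect the terms $(u,\pm c)$ into one.
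\end{proof}

If $q$ is even and at least $4$, then $s(q)\leq q/4$. If $q\geq 3$ is odd, then $s(q)<q/2$. Hence, $s(q)\leq(p-1)/4$ whenever $p\geq5$ and $q$ divides $p-1$.

\begin{remark}
Corollary \ref{primeorder} applies to every division algebra of degree $p$ having a separable maximal subfield with solvable Galois closure. Indeed, the Galois group is a semidirect product of a group $M$ of order $p$ with a subgroup of $\Aut(M)$, and the subfield is defined by some $f\in H^1(G_K,M)$. Over the fixed field of $M$ the algebra is split by the cyclic extension defined by $f$, so its class there is $f\cup g'$ for some $g'$. Taking corestrictions shows that its class over $K$ has the form $f\cup g$.
\end{remark}

\begin{corollary}
\label{tori}
Let $S$ be a torus over $K$, split by an abelian extension whose degree $N$ is prime to $n$ and has at most two prime factors. Let $M=S[n]$. Then every $f\cup g$ is represented by a tensor product of $\dim S$ symbol algebras of degree $n$.
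\end{corollary}

\begin{proof}
The group ring of the Galois group over $\bbZ[1/N]$ is a product of Dedekind rings $\bbZ[1/N][\zeta_q]$, one for each cyclic quotient. After inverting $N$, the cocharacter lattice of $S$ is therefore a sum of projective modules of rank one over these rings. The cup-product is additive in $M$, so we may treat one summand at a time. If $q\geq3$, then $M\cong R$, and Theorem \ref{mainthm} with $r=2$ gives $\varphi(q)$ symbols. If $q\leq2$, then Remark \ref{sign} gives one symbol.
\end{proof}

\section{Reducing to a norm}
We write the Milnor $K$-groups of a field additively, and we use the following standard facts. For (K1)--(K3), see \cite[Chapter 7]{GS} and \cite[\S\S1--2]{Rost}.
\begin{itemize}
\item[(K1)] The norm maps $N_{F'/F}$ for finite extensions are transitive and satisfy the projection formula. For any extension $F_1/F$, we have $N_{F'/F}(\alpha)_{F_1}=\sum_i l_iN_{F'_i/F_1}(\alpha_{F'_i})$, where the $F_i'$ and $l_i$ are the residue fields and lengths of the local factors of $F'\otimes_FF_1$. The homomorphism $\{u,v\}\mapsto(u,v)$ takes norms to corestrictions.
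\item[(K2)] The residue map of a discrete valuation $v$ satisfies $\partial_v\{h,u_1,\dots,u_k\}=v(h)\{\bar u_1,\dots,\bar u_k\}$ for units $u_i$. It kills every symbol with an entry congruent to $1$. If the valuation ring is excellent, then $\partial_vN_{F'/F}=\sum_{w|v}N_{\kappa(w)/\kappa(v)}\partial_w$, where $\kappa$ denotes the residue field.
\item[(K3)] For a function field in one variable over $F$, we have $\sum_vN_{\kappa(v)/F}\partial_v=0$, the sum being over all its places over $F$.
\item[(K4)] The norm of a symbol $\{u,v\}$ from an extension of degree $k$ is a sum of $k$ symbols \cite{RT}.
\item[(K5)] An element of $K_2(F(t))$ with trivial residue at every closed point of the affine line comes from $K_2(F)$ \cite[Theorem 7.2.1]{GS}. An element of $K_2(\bbQ)$ with trivial residue at every prime is killed by $2$ \cite[Theorem 11.6]{Milnor}.
\end{itemize}
Norms from \'etale algebras are defined by summing over the factors.

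Let $\Gamma$ be a cyclic group of order $e$. Let $\sigma,\tau\in\Gamma$ be non-trivial elements, of orders $m$ and $m'$, such that $\tau\sigma^{-1}$ generates $\Gamma$. Put
\begin{equation}
\label{eq:nu}
\nu=\frac12\Bigl(e+1-\frac em-\frac e{m'}\Bigr),\qquad
\theta=(\tau-1)\sum_{i=0}^{e-1}i\sigma^i\sum_{j=0}^{e-1}j(\tau\sigma^{-1})^j\in\bbZ[\Gamma].
\end{equation}
If $\zeta\neq1$ is an $e$th root of unity, then $(\zeta-1)\sum_{i=0}^{e-1} i\zeta^i=e$. So, for a complex character $\eta$ of $\Gamma$ with $A=\eta(\sigma)\neq1$ and $B=\eta(\tau)$, we have
\begin{equation}
\label{eq:theta}
\eta(\theta)=e^2\,\frac{A(B-1)}{(A-1)(B-A)}.
\end{equation}
The heart of the paper is the next theorem, which is proved in Sections \ref{curve} and \ref{points}.

\begin{theorem}
\label{normthm}
Let $F$ be any field and let $L$ be a Galois $F$-algebra with group $\Gamma$. Suppose that $a\in L^*$ satisfies $a\,\sigma(a)\cdots\sigma^{m-1}(a)=1$. Then $4e\,N_{L/F}\{a,\theta a\}$ is a sum of $\nu$ symbols in $K_2(F)$.
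\end{theorem}

We now deduce the first part of Theorem \ref{mainthm}. Since $q$ is prime to $n$, the ring $R$ is a direct factor of $(\bbZ/n)[\Delta]$. It is stable under the involution $x\mapsto\bar x$ which inverts the elements of $\Delta$. For $1\neq\delta\in\Delta$, the element $\delta-1$ divides $q$ in $R$, so it is a unit. Let $\lambda:R\to\bbZ/n$ take the coefficient of the identity in the group ring. Then $\lambda(\bar xy)$ is the restriction to $R$ of the standard symmetric form on the group ring, and it is perfect.

Let $\Gamma\subset\Delta$ be the subgroup of order $e=e(q)$. If $e$ is an odd prime, let $\sigma$ be a generator and $\tau=\sigma^{-1}$. If $e=4$, let $\tau$ be a generator and $\sigma=\tau^2$. If $e=\ell\ell'$ is a product of two primes, let $\sigma$ and $\tau$ have orders $\ell$ and $\ell'$. In all three cases, $\tau\sigma^{-1}$ generates $\Gamma$ and $\nu=\varphi(e)/2$. By \eqref{eq:theta}, the image of $\theta$ in $R$ is a unit satisfying $\bar\theta=-\theta$.

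\begin{lemma}
\label{rankone}
Equip $R$ with the alternating form $\lambda(\theta\bar xy)$. For every $w\in H^1(G_K,R)$, the class $w\cup w$ is a sum of $s(q)$ symbols.
\end{lemma}

\begin{proof}
Let $L$ be the Galois $K$-algebra with group $\Delta$ defined by $\rho$. Shapiro's lemma and Kummer theory identify $H^1(G_K,(\bbZ/n)[\Delta])$ with $L^*/L^{*n}$ as a $\Delta$-module. The cup-product for the standard symmetric form becomes $\cor_{L/K}(b,c)$. Thus, if $a\in L^*$ represents $w$, then $w\cup w=\cor_{L/K}(a,\theta a)$. Since $1-\sigma$ is a unit in $R$, we can take $a$ of the form $b/\sigma(b)$.

Apply Theorem \ref{normthm} over each field factor of $L^\Gamma$, and then apply (K4) to the norm from $L^\Gamma$ to $K$. This shows that $4e\,(w\cup w)$ is a sum of $(q/e)\nu=s(q)$ symbols. Finally, $4e$ is prime to $n$.
\end{proof}

\begin{proposition}
\label{symplectic}
Let $W$ be a projective $R$-module generated by $r$ elements, with a perfect $\Delta$-invariant alternating form $\beta:W\times W\to\bbZ/n$. For every $w\in H^1(G_K,W)$, the class $w\cup w$ is a sum of $r\,s(q)$ symbols.
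\end{proposition}

\begin{proof}
Composition with $\lambda$ identifies $\Hom_R(W,R)$ with $\Hom(W,\bbZ/n)$. So we can write $\beta(x,y)=\lambda(\theta H(x,y))$ for a unique sesquilinear form $H$, which is perfect and hermitian.

Since $\gamma-\bar\gamma$ is a unit, $R$ is a product of rings with involution of two kinds: pairs of finite local rings which are interchanged, and finite local rings with non-trivial involution on the residue field. In each of these, every unit fixed by the involution has the form $\bar xx$. This is clear for the first kind. For the second, it holds in the finite residue field, and it lifts because $n$ is odd. By the Gram--Schmidt process, the part of $W$ over each factor has an orthonormal basis, of size at most $r$.

Therefore, $(W,H)$ embeds isometrically in $R^r$ with the form $\sum\bar x_iy_i$. It follows that $w\cup w=\sum_{i=1}^rw_i\cup w_i$ with $w_i\in H^1(G_K,R)$, and Lemma \ref{rankone} applies.
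\end{proof}

For any module $M$, give $W=M\oplus M^\vee$ the alternating form
\[
\beta\bigl((x,\phi),(x',\phi')\bigr)=\phi'(x)-\phi(x').
\]
Then $w=(f,g)$ satisfies $w\cup w=2(f\cup g)$.

\begin{remark}
\label{sign}
Suppose that $G_K$ acts on $M=\bbZ/n$ through $\{\pm1\}$. Take $q=4$, let $\gamma$ act on $W=(\bbZ/n)^2$ by the rotation of order $4$, and let $\rho$ take values in $\langle\gamma^2\rangle$. Then $W\cong R$, so Proposition \ref{symplectic} shows that $f\cup g$ is a single symbol. This is the dihedral case treated in \cite{RS1}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
The ring $R$ is a product of local principal ideal rings, so $M$ is a direct sum of cyclic modules. Let $M'\to M$ be a projective cover. At each maximal ideal, $M'$ needs the same number of generators as $M$, and $M'^\vee$ the same number as $M^\vee$. So $M'\oplus M'^\vee$ is projective and generated by $r$ elements.

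Let $K_1$ be the fixed field of $\ker\rho$. Since $[K_1:K]$ is prime to $n$, Kummer theory gives $H^1(G_K,M)=(K_1^*\otimes M)^{\rho(G_K)}$, and this functor of $M$ is right exact. Hence, $f$ lifts to $f'\in H^1(G_K,M')$. If $g'$ is the image of $g$ under $M^\vee\to M'^\vee$, then $f\cup g=f'\cup g'$. Now apply Proposition \ref{symplectic} to $M'\oplus M'^\vee$, and recall that $n$ is odd.
\end{proof}

\section{A plane curve}
\label{curve}
In this section and the next, $\Gamma,\sigma,\tau,\nu,\theta$ are as in \eqref{eq:nu}, and the fields are arbitrary. We write $X=x^{2e}$ and $Y=y^{2e}$ throughout.

\begin{definition}
A form $P(x,y,z)$ of degree $e$ is \emph{admissible} if it involves only monomials $x^iy^jz^k$ with $\sigma^i\tau^j=1$, and
\begin{equation}
\label{eq:boundary}
\begin{aligned}
P(0,y,z)&=(z^{m'}-y^{m'})^{e/m'},\\
P(x,0,z)&=(z^m-x^m)^{e/m},\\
P(x,y,0)&=\pm\bigl(y^e-(-x)^e\bigr).
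\end{aligned}
\end{equation}
If $P$ is defined over a field $F$, let $\Xi_P(F)\subset K_2(F)$ be the subgroup generated by the elements $N_{F'/F}\{X,Y\}$, where $F'/F$ is finite and $x,y\in F'^*$ satisfy $P(x,y,1)=0$.
\end{definition}

By (K1), these subgroups are preserved by norms and by extension of the field.

\begin{lemma}
\label{boundary}
Let $P$ be admissible over a discrete valuation ring with valuation $v$. Suppose that $P(x,y,1)=0$, where $x,y$ are non-zero elements of the fraction field which are not both units. Then one of $X$, $Y$, $Y/X$ is congruent to $1$. Consequently, $\partial_v\{X,Y\}=0$, and $\partial_v\{h,X,Y\}=0$ for all $h\neq0$.
\end{lemma}

\begin{proof}
Scale $(x:y:1)$ so that its coordinates are integral and one of them is a unit. Its reduction is a zero of $\bar P$ on one of the coordinate lines. By \eqref{eq:boundary}, the ratio of the other two coordinates is a $2e$th root of unity. This gives the first claim. Since $X$ is the square of $x^e$, we have $\{X,X\}=\{X,-1\}=0$, so $\{X,Y\}=\{X,Y/X\}$. The second claim now follows from (K2).
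\end{proof}

For a discrete valuation $v$ with uniformiser $\pi$, put $s_v(\alpha)=\partial_v(\{\pi\}\cdot\alpha)$. This homomorphism sends $\{u,u'\}$ to $\{\bar u,\bar u'\}$ when $u$ and $u'$ are units.

\begin{lemma}
\label{specialise}
Let $P$ be admissible over an excellent discrete valuation ring with fraction field $F$ and valuation $v$. Every $\alpha\in\Xi_P(F)$ satisfies $\partial_v\alpha=0$ and $s_v(\alpha)\in\Xi_{\bar P}(\kappa(v))$.
\end{lemma}

\begin{proof}
We may take $\alpha=N_{F'/F}\{X,Y\}$. Let $w$ extend $v$ to $F'$. If $x$ and $y$ are units at $w$, then $\partial_w\{X,Y\}=0$ and $\partial_w\{\pi,X,Y\}=w(\pi)\{\bar X,\bar Y\}$, where $\bar P(\bar x,\bar y,1)=0$. Otherwise, both residues vanish by Lemma \ref{boundary}. Now use (K2) and the projection formula.
\end{proof}

\begin{proposition}
\label{shorten}
If $P$ is admissible over $F$, then every element of $\Xi_P(F)$ is a sum of $\nu$ symbols.
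\end{proposition}

\begin{proof}
Let $\Lambda=\{(i,j)\in\bbZ^2\mid\sigma^i\tau^j=1\}$, a lattice of index $e$. Let $\mathcal A\subset F[x,y]$ be the subring spanned by the monomials with exponents in $\Lambda$, and put $\mathcal B=\mathcal A/(P(x,y,1))$. Filter $\mathcal B$ by total degree. The associated graded ring is $\mathcal A/(y^e-(-x)^e)$.

Since $\tau\sigma^{-1}$ generates $\Gamma$, the exponents $i$ of the monomials $x^iy^{N-i}\in\mathcal A$ lie in a single class modulo $e$. In the graded ring, these monomials are non-zero and agree up to sign. So each graded piece is zero or is spanned by a monomial, and the graded ring is a domain. Hence, $\mathcal B$ is a domain on which the degree is additive.

The piece of degree $N$ is non-zero for $N\geq e-1$. To count the pieces which vanish, consider the triangle with vertices $(0,0)$, $(e,0)$, $(0,e)$. It has area $e/2$ relative to $\Lambda$, and $b=e/m+e/m'+1$ points of $\Lambda$ on its boundary. By Pick's formula, it has $(e+2-b)/2=\nu$ interior points. The points of the triangle with $i+j<e$ have distinct degrees, and there are $\nu+b-2=e-\nu$ of them. So exactly $\nu$ pieces vanish. Therefore,
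\[
\dim_F\mathcal B_{\leq N}\geq N+1-\nu
\]
for all $N$, with equality for large $N$. It follows that $\dim_F\mathcal B/h\mathcal B=\deg h$ for every non-zero $h\in\mathcal B$.

Let $U$ be the open part of the curve $\operatorname{Spec}\mathcal B$ where $XY\neq0$. For a closed point $Q\in U$, put $\xi(Q)=N_{F(Q)/F}\{X(Q),Y(Q)\}$, and extend $\xi$ to zero-cycles by linearity. A solution of $P(x,y,1)=0$ with $x,y\in F'^*$ defines a closed point $Q\in U$, and $N_{F'/F}\{X,Y\}=[F':F(Q)]\,\xi(Q)$. So every element of $\Xi_P(F)$ is a value of $\xi$.

Let $Z$ be an effective zero-cycle on $U$ of degree $k$. The local rings of $U$ at closed points have ideals of every finite colength, so $Z$ is the cycle of $\mathcal B/I$ for some ideal $I$. Since $\dim\mathcal B_{\leq k+\nu}>k$, there is a non-zero $h\in I$ of degree at most $k+\nu$. The cycle of $h$ on $U$ is $Z+Z'$, where $Z'$ is effective of degree at most $\nu$.

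Apply (K3) to $\{h,X,Y\}$. The places over $Q\in U$ together contribute $\xi(Q)$ times the length of $\mathcal B/h\mathcal B$ at $Q$. At any other place, $X$ and $Y$ are not both units, because $\mathcal B$ is integral over $F[X,Y]$. Extend such a place to a finite extension containing $x$ and $y$. Lemma \ref{boundary} shows that one of $X,Y,Y/X$ is congruent to $1$. As $x^e\in\mathcal B$, we have $\{X,Y\}=\{X,Y/X\}$ in the function field of $U$, so the residue at this place vanishes. We conclude that $\xi(Z)=-\xi(Z')$.

In particular, the values of $\xi$ on effective cycles are closed under negation, so they are all the values of $\xi$. Each of them equals $-\xi(Z')$ with $Z'$ effective of degree at most $\nu$, and this is a sum of $\nu$ symbols by (K4).
\end{proof}

\section{Finding points on the curve}
\label{points}
Let $\Gamma$ act on functions on $\Gamma$ by $(\delta\psi)(\epsilon)=\psi(\epsilon\delta)$. Let $T$ be the split torus over $\bbZ$ whose points are the functions $a:\Gamma\to\Gm$ with $a\,\sigma(a)\cdots\sigma^{m-1}(a)=1$. For a point $a$ of $T$, consider the operator
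\[
D_a\psi=z\psi-x\,a\,\sigma\psi-y\,\tau\psi
\]
on functions on $\Gamma$, and put $P_a=\det D_a$.

The form $P_a$ is admissible. Indeed, every permutation $\pi$ of $\Gamma$ satisfies $\prod_\delta\pi(\delta)\delta^{-1}=1$, which gives the condition on monomials. The operators $\tau$, $a\sigma$ and $a\sigma\tau^{-1}$ are direct sums of weighted cyclic shifts, of lengths $m'$, $m$ and $e$, and the product of the weights around each cycle is $1$. This gives \eqref{eq:boundary}.

For a field $F$ and $a\in T(F)$, define
\[
\Omega(a)=\sum_{\delta\in\Gamma}\{a(\delta),(\theta a)(\delta)\}\in K_2(F).
\]
Our aim is to show that $4\Omega(a)\in\Xi_{P_a}(F)$. The points that we use are the following.

\begin{definition}
Let $Z_a$ be the locus of $(x,y)\in\Gm^2$ such that $D_a(x,y,1)$ kills a non-zero function $\psi$ with $\psi(1)=0$.
\end{definition}

This locus is defined by the maximal minors of an $e\times(e-1)$ matrix. One of these minors is the cofactor $Q_a$ of $D_a$ at the diagonal position indexed by $1\in\Gamma$. Thus, $Z_a$ is contained in the intersection of the plane curves $P_a=0$ and $Q_a=0$, of degrees $e$ and $e-1$.

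We first study $Z_a$ over $\bbC$, near $a=1$. The characters $\chi$ of $\Gamma$ are eigenvectors of $D_1$, with eigenvalues $l_\chi=z-\chi(\sigma)x-\chi(\tau)y$. So $P_1=0$ is a union of $e$ distinct lines. Let $\eta\neq1$ be a character, and put $A=\eta(\sigma)$ and $B=\eta(\tau)$, so that $A\neq B$. In the coordinates $u=\chi(\sigma)x$ and $v=\chi(\tau)y$, the lines $l_\chi=0$ and $l_{\chi\eta}=0$ meet at
\begin{equation}
\label{eq:node}
(u:v:z)=(B-1:1-A:B-A).
\end{equation}
This point lies in $\Gm^2$ exactly when $A\neq1$ and $B\neq1$. In that case we call it a \emph{node}. There are $2\nu$ such characters $\eta$.

No third line passes through a node. Indeed, if $l_\chi(x,y,1)=0$, then $u$ lies on the two circles $|u|=|x|$ and $|1-u|=|y|$, and $u$ determines $\chi$. So there are $e\nu$ nodes, each arising from exactly two pairs $(\chi,\eta)$.

\begin{lemma}
\label{nearnodes}
For $a\in T(\bbC)$ close to $1$, the set $Z_a$ is finite and each of its points is close to a node.
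\end{lemma}

\begin{proof}
We have $Q_1=e^{-1}\sum_\chi\prod_{\chi'\neq\chi}l_{\chi'}$, which is not divisible by any $l_\chi$. So, for $a$ close to $1$, the two curves have no common component, and their total intersection number is $e(e-1)$.

At a point where $D_a$ has corank $c$, the forms $P_a$ and $Q_a$ vanish to orders at least $c$ and $c-1$. The local intersection number is then at least $c(c-1)$. For every $a$, the corank is $e/m$ at the $m$ points $(x:0:1)$ with $x^m=1$, and it is $e/m'$ at the $m'$ points $(0:y:1)$ with $y^{m'}=1$. For $a=1$, the corank is $2$ at each node. Since
\[
e\Bigl(\frac em-1\Bigr)+e\Bigl(\frac e{m'}-1\Bigr)+2e\nu=e(e-1),
\]
all these lower bounds are equalities for $a=1$, and there are no other intersections.

The total intersection number in a small neighbourhood of a point is constant under small deformations. Near each of the $m+m'$ points on the axes, it is accounted for by that point alone, for every $a$ close to $1$. So all remaining intersections are close to nodes.
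\end{proof}

Write a tangent vector to $T$ at $1$ as $\dot a=\sum_\eta\alpha_\eta\eta$, and regard the $\alpha_\eta$ as linear forms on the tangent space. Note that $\alpha_\eta=0$ whenever $\eta(\sigma)=1$.

\begin{lemma}
\label{derivative}
For $a$ close to $1$, there is exactly one point $(x,y)$ of $Z_a$ close to each node, and it depends holomorphically on $a$. At $a=1$, we have
\[
\sum_{(x,y)\in Z_a}\dlog x\wedge\dlog y=\frac1{2e}\sum_\eta\eta(\theta)\,\alpha_\eta\wedge\alpha_{\eta^{-1}}.
\]
\end{lemma}

\begin{proof}
Consider the node given by $(\chi,\eta)$, and take $z=1$. We regard $D_a\psi=0$ as $e$ equations in $e$ unknowns, namely $x$, $y$ and the class of $\psi$ in the projective space of functions with $\psi(1)=0$. For $a=1$, the only solution over the node is $\psi=\chi-\chi\eta$.

Write $p_1=\dot x/x$ and $p_2=\dot y/y$. Differentiating the equations at this solution gives
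\[
D_1\dot\psi=(p_1+\dot a)\,u\,(\chi-A\chi\eta)+p_2\,v\,(\chi-B\chi\eta).
\]
The left-hand side has no component along $\chi$ or $\chi\eta$. Since the coefficient of the trivial character in $\dot a$ is zero, we obtain
\begin{equation}
\label{eq:linear}
u\,p_1+v\,p_2=uA\,\alpha_{\eta^{-1}},\qquad uA\,p_1+vB\,p_2=u\,\alpha_\eta.
\end{equation}
The determinant of this system is $uv(B-A)\neq0$. So $\dot a=0$ forces $p_1=p_2=0$, and then $\dot\psi$ is a multiple of $\psi$. The implicit function theorem therefore gives a unique holomorphic branch of solutions. By compactness of projective space, every point of $Z_a$ close to the node lies on this branch.

Taking the wedge product of the equations \eqref{eq:linear}, and using \eqref{eq:node} and \eqref{eq:theta}, we find
\[
p_1\wedge p_2=\frac{uA}{v(B-A)}\,\alpha_{\eta^{-1}}\wedge\alpha_\eta
=\frac{\eta(\theta)}{e^2}\,\alpha_\eta\wedge\alpha_{\eta^{-1}}.
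\]
Now sum over the pairs $(\chi,\eta)$ and divide by $2$. The characters with $A=1$ or $B=1$ may be included in the sum, because they have $\alpha_\eta=0$ or $\eta(\theta)=0$.
\end{proof}

The next lemma allows us to turn this calculation at one point into an identity in $K_2$.

\begin{lemma}
\label{unramified}
Suppose that $\alpha\in K_2(\bbQ(t_1,\dots,t_k))$ has trivial residue at every prime divisor of $\operatorname{Spec}\bbZ[t_1^{\pm1},\dots,t_k^{\pm1}]$. Then $2\alpha=\sum_{i<j}n_{ij}\{t_i,t_j\}$ for some integers $n_{ij}$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is contained in (K5). Let $F_0=\bbQ(t_1,\dots,t_{k-1})$. By (K5), we can write $\alpha=\alpha_0+\{t_k,b\}$ with $\alpha_0\in K_2(F_0)$ and $b\in F_0^*$. Let $v$ be a prime divisor of $\operatorname{Spec}\bbZ[t_1^{\pm1},\dots,t_{k-1}^{\pm1}]$. The residue of $\alpha$ along the inverse image of $v$ is $\partial_v(\alpha_0)\,t_k^{-v(b)}$, written multiplicatively. Hence, $v(b)=0$ and $\partial_v\alpha_0$ is trivial. So $b$ is a monomial up to sign, and the induction hypothesis applies to $\alpha_0$.
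\end{proof}

\begin{proposition}
\label{identity}
For every field $F$ and every $a\in T(F)$, we have $4\Omega(a)\in\Xi_{P_a}(F)$.
\end{proposition}

\begin{proof}
First let $F=\bbQ(T)$ and let $a$ be the generic point. By Lemma \ref{nearnodes}, $Z_a$ is finite. Put
\[
\Theta=\sum_{Q\in Z_a}N_{F(Q)/F}\{X(Q),Y(Q)\}\in\Xi_{P_a}(F),
\]
counting each closed point once. By Lemma \ref{specialise}, $\Theta$ has trivial residue at every prime divisor of the $\bbZ$-scheme $T$. So does $\Omega(a)$, since its entries are units. Lemma \ref{unramified} gives
\[
2\Theta+4\Omega(a)=\sum_{i<j}n_{ij}\{t_i,t_j\},
\]
where the $t_i$ are coordinates on $T$.

Apply the homomorphism $\dlog:\{b,c\}\mapsto\dlog b\wedge\dlog c$. By (K1), $\dlog\Theta$ is $4e^2$ times the sum of $\dlog x\wedge\dlog y$ over the geometric points of $Z_a$. Over a dense open subset of $T$, these points form a finite \'etale cover, whose sheets near $1$ are the branches of Lemma \ref{derivative}. Hence, $\dlog\Theta$ is holomorphic at $1$, with value
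\[
2e\sum_\eta\eta(\theta)\,\alpha_\eta\wedge\alpha_{\eta^{-1}}.
\]
On the other hand, $\theta\dot a=\sum_\eta\eta(\theta)\alpha_\eta\eta$. By the orthogonality of characters, the value of $\dlog\Omega(a)$ at $1$ is
\[
e\sum_\eta\eta(\theta)\,\alpha_{\eta^{-1}}\wedge\alpha_\eta.
\]
So $\dlog(2\Theta+4\Omega(a))$ vanishes at $1$, and all the $n_{ij}$ are zero. Therefore, $4\Omega(a)=-2\Theta$ lies in $\Xi_{P_a}(F)$.

Now let $F$ and $a\in T(F)$ be arbitrary. The local ring of $T$ at the image of $a$ is regular. A regular system of parameters gives a chain of excellent discrete valuation rings, leading from $\bbQ(T)$ to the residue field at this point. The coordinates of $T$ are units at each step. Apply Lemma \ref{specialise} along the chain, and then extend the residue field to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normthm}]
Let $P$ be the determinant of the operator $z-xa\sigma-y\tau$ on the $F$-vector space $L$. Let $\iota:L\to L_1$ be the projection to a field factor. Then $L\otimes_FL_1$ is the algebra of functions $\Gamma\to L_1$, and $a$ corresponds to the function $\tilde a(\delta)=\iota(\delta a)$, which is a point of $T(L_1)$. So $P=P_{\tilde a}$ is an admissible form with coefficients in $F$.

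Put $\alpha=N_{L/F}\{a,\theta a\}$. By (K1), the restriction of $\alpha$ to $L_1$ is $\Omega(\tilde a)$. Proposition \ref{identity} gives $4\alpha_{L_1}\in\Xi_P(L_1)$, and taking the norm gives $4[L_1:F]\alpha\in\Xi_P(F)$. Since $[L_1:F]$ divides $e$, Proposition \ref{shorten} completes the proof.
\end{proof}

\section{A lower bound}
The following proposition is the usual argument with generic symbols. It shows that Corollary \ref{tori} is optimal. It also proves Theorem \ref{mainthm}(2), since there $M$ is free over $\bbZ/n$ of rank $r\varphi(q)/2$.

\begin{proposition}
Let $M$ be a $G_K$-module which is free of rank $k$ over $\bbZ/n$. Over some rational function field $K'$ over $K$, there are classes $f$ and $g$ such that $f\cup g$ has index $n^k$.
\end{proposition}

\begin{proof}
Choose a surjection onto $M\oplus M^\vee$ from a permutation module over $\bbZ/n$ of rank $N>2k$. Let $E$ be the corresponding \'etale $K$-algebra, and let $K'$ be the function field of the affine space underlying $E$. By Shapiro's lemma, the generic element of $E$ defines a class in $H^1$ of the permutation module over $K'$. Let $(f,g)$ be its image. The torsor defined by $f$ has degree $n^k$ and splits $f\cup g$, so the index divides $n^k$.

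Extend the constants to a separable closure $K_s$. The field becomes $K_s(t_1,\dots,t_N)$, and the generic element becomes $(t_1,\dots,t_N)$. Choosing dual bases of $M$ and $M^\vee$, we get $f\cup g=\sum_{i=1}^k(u_i,v_i)$. Here the $u_i$ and $v_i$ are monomials, whose exponents modulo $n$ form the rows of a surjective map $(\bbZ/n)^N\to(\bbZ/n)^{2k}$. As $N>2k$, these rows extend to a matrix in $\mathrm{SL}_N(\bbZ/n)$, which lifts to $\mathrm{SL}_N(\bbZ)$. After a monomial change of coordinates, we may therefore assume that the $u_i$ and $v_i$ are among the variables.

The tensor product of the $k$ symbol algebras is now a central localisation of a skew polynomial ring. So it is a domain, and hence a division algebra of degree $n^k$.
\end{proof}

\section{An example}
The first case of prime order beyond those of Rowen and Saltman is $p=11$ and $q=5$. Let $\mu_{11}\subset K$, and let $L/K$ be the cyclic quintic extension through which $G_K$ acts on $M$. Over $L$, the classes $f$ and $g$ are given by elements $b,c\in L^*$, whose classes modulo $11$th powers are eigenvectors of $\gamma$ with inverse eigenvalues. We may choose $b$ and $c$ of norm $1$. Put $a=bc$ and $a_i=\gamma^i(a)$, and take $\sigma=\gamma$ and $\tau=\gamma^{-1}$. Then $\cor_{L/K}(a,\theta a)$ is a multiple of $\cor_{L/K}(b,c)=5(f\cup g)$ by an integer prime to $11$.

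Expanding the determinant gives
\[
P(x,y,1)=1-\Tr(a)\,xy+\Tr(a_0a_2)\,x^2y^2-x^5-y^5.
\]
In terms of $t=xy$ and $u=x^5$, the curve $U$ of Proposition \ref{shorten} is
\[
u+\frac{t^5}{u}=1-\Tr(a)\,t+\Tr(a_0a_2)\,t^2.
\]
It is defined over $K$ and has genus at most $2$. Solving $D_a\psi=0$ with $\psi(1)=0$, we find that the image of $Z_a$ consists of the two points given by
\[
(1-a_1t)(1-a_3t)=a_2t,\qquad u=-a_3a_4\,t^2(1-a_1t).
\]

For general $a$, these points and their conjugates form a reduced divisor of degree $10$ over $K$. The functions $h_0(t)+h_1(t)u$ with $\deg h_0\leq6$ and $\deg h_1\leq3$ form a space of dimension $11$, so linear algebra over $K$ yields a non-zero one which vanishes on this divisor. Its remaining zeros on $U$ form a cycle $Z'$ of degree at most $2$. Up to a factor prime to $11$, the class $f\cup g$ is the sum of the corestrictions of $(t,u)$ at the points of $Z'$, counted with multiplicity. By (K4), this is a sum of two symbols over $K$.

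\end{document}
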